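\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{What happens to the fermionic entropy of the extremal black hole in the quantum limit?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Fermions with superluminal dispersion have low-energy states at the horizon of an extremal or nearly extremal black hole. Their entropy is known in the quasiclassical approximation, which gives the $T^2$ and $T$ laws found by Volovik. We calculate it without this approximation. For a hole much larger than the Planck length, we prove that the low-energy spectrum of the Dirac Hamiltonian converges to that of a sextic oscillator, and that the entropy converges to a universal function which contains both laws as limiting cases. The extremal hole turns out to have a gap, so its entropy vanishes exponentially at low temperature. The gap survives a finite departure from extremality, and we find exactly where it closes. At the Hawking temperature the entropy of the nearly extremal hole oscillates as a function of its mass, and the linear law holds only on average.

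\section{Introduction}

The entropy of the extremal black hole is sensitive to the way in which the extremal limit is taken. The area law gives a large value, whereas the Euclidean action of the exactly extremal solution gives zero \cite{HHR}. Quantum liquids suggest a model in which one can study such a limit by counting states. The fermions move in a stationary metric of the Painlev\'e-Gullstrand type, and in the frame of the flowing vacuum they have the superluminal spectrum $E^2=m^2+p^2+p^4/p_0^2$, where $p_0$ is the Planck momentum. The Hamiltonian is then defined on both sides of the horizon, and thermal equilibrium exists at any temperature $T$ \cite{V01,HV}.

Volovik \cite{V03} applied this model to the Reissner-Nordstr\"om hole of mass $M$, charge $Q$ and radius $r_h$. Integrating over the classical phase space, he obtained $S\propto p_0^2r_h^3(1-Q^2/M^2)^{3/2}\,T$ for the nearly extremal hole and $S\propto p_0r_h^3T^2$ for the extremal one. He also estimated that the second calculation requires $T\gg T_q$, where
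\begin{equation}
T_q=p_0^{-1/2}r_h^{-3/2}. \label{Tq}
\end{equation}
The behavior of the entropy at lower temperature was left open.

Later work on these fermions has dealt mainly with the Fermi surface behind the horizon, its analog in type-II Weyl semimetals, and the classical trajectories \cite{V16,Z18,LZ}. Discrete levels were obtained for the Schwarzschild hole, from the Bohr-Sommerfeld rule \cite{V01} and from a harmonic expansion near the maximal angular momentum \cite{HV}. The modes trapped between two horizons are known from the theory of the black-hole laser \cite{CJ}, where the analytic results use either the WKB approximation \cite{CP} or a step-like flow \cite{MP}. Neither describes a smooth flow whose horizons merge. Quantum fluctuations of the metric also modify the nearly extremal entropy \cite{IT}, but only at $T\lesssim G/r_h^3$, which is far below $T_q$.

Here we solve the problem in the quantum region. It is described by two variables,
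\begin{equation}
\tau=\frac{T}{T_q},\qquad g=p_0r_h\Big(1-\frac{Q^2}{M^2}\Big), \label{vars}
\end{equation}
which we keep fixed as $p_0r_h\to\infty$. In Section 2 we formulate the model and introduce a sextic oscillator with levels $\lambda_n$. In Section 3 we prove that the low-energy levels of the full Dirac Hamiltonian, in units of $T_q$, converge to $\pm\lambda_n$, and that there are no other levels. This gives our main result, Eq.~(\ref{main}) for the entropy at arbitrary $\tau$ and $g$. It depends neither on the core of the hole nor on the higher terms in the dispersion.

In Section 4 we find what this entropy looks like. At large $\tau$ it gives the whole crossover between the two laws of Ref.~\cite{V03}. At small $\tau$ the $T^2$ law is replaced by an exponential one. For massless fermions the gap closes at $g=4,6,8,\dots$, and these points produce quantum oscillations of the entropy which survive at the Hawking temperature.

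\section{Fermions at the extremal horizon}

\subsection{Dirac Hamiltonian in Painlev\'e-Gullstrand metric}

We put $\hbar=c=k_B=1$, take $r_h=GM$ as the unit of length, and normalize the charge so that the extremal hole has $Q=M$. We use the notation
\begin{equation}
\epsilon=\frac1{p_0r_h},\qquad \eta=\sqrt\epsilon=T_q,\qquad \delta=1-\frac{Q^2}{M^2}=g\epsilon,\qquad x=r-1 .
\end{equation}
The parameter $g$ may have either sign. The metric is
\begin{equation}
ds^2=-dt^2+(d{\bf r}-{\bf v}\,dt)^2,\qquad {\bf v}=-u(r)\,\hat{\bf r},\qquad f=1-u^2 . \label{metric}
\end{equation}
The Reissner-Nordstr\"om hole has $f=(x^2-\delta)/r^2$. The corresponding $u$ is imaginary at $r<(1-\delta)/2$, so the flow must be modified in the core, as in Ref.~\cite{Z18}. The fermions are electrically neutral, and their Hamiltonian has the form used in Ref.~\cite{HV}:
\begin{equation}
H=H_0+V,\qquad H_0=\boldsymbol\alpha\cdot{\bf p}+\beta m+\gamma\Pi,\qquad V=\tfrac12({\bf v}\cdot{\bf p}+{\bf p}\cdot{\bf v}). \label{H}
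\end{equation}
Here $\alpha_i,\beta,\gamma$ are five anticommuting Hermitian $4\times4$ matrices with unit square. We make three assumptions.

(i) The field ${\bf v}$ is smooth in $({\bf r},\delta)$ for small $\delta$, with bounded derivatives, and $u,u',u''\to0$ at infinity. The function $f_0=f|_{\delta=0}$ is positive for $r\ne1$. Near $x=\delta=0$ the flow is inward, and
\begin{equation}
f=x^2-\delta+O(|x|^3+|x\delta|+\delta^2). \label{f}
\end{equation}
An example is the Reissner-Nordstr\"om velocity multiplied by a smooth factor which grows from $0$ at $r\le0.6$ to $1$ at $r\ge0.7$.

(ii) The mass $m(r)$ is a smooth real function of ${\bf r}$, independent of $\epsilon$. It equals a constant $\mu\ge0$ near $r=1$ and a constant $m_\infty>0$ at large $r$. This includes a fermion of any constant nonzero mass. It also includes a massless fermion, $\mu=0$, kept in a cavity by a massive wall.

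(iii) The Planckian term is $\Pi=\epsilon{\bf p}^2F(\epsilon^2{\bf p}^2)$, where $F$ is a polynomial, positive on $[0,\infty)$, with $F(0)=1$. The choice $F=1$ gives the spectrum of Ref.~\cite{V03}.

The other terms of $H$ are of lower order than $\gamma\Pi$, so $H$ is self-adjoint on the domain of $\Pi$. A level of energy $E$ carries the entropy $s(E/T)$, where
\begin{equation}
s(y)=s(-y)=\ln(1+e^{-y})+\frac{y}{e^y+1}.
\end{equation}
We define the entropy of the hole as
\begin{equation}
S=\sum_{|E_i|\le E_0}s(E_i/T), \label{Sdef}
\end{equation}
where $E_0>0$ is a small constant, independent of $\epsilon$. We shall see that the spectrum in this window is discrete and that $E_0$ drops out of the result. The window excludes the ambient gas, whose entropy is proportional to the volume of space and whose Boltzmann factors are smaller than $\exp(-E_0/\tau\eta)$.

Let us separate the angular variables. For given $(j,j_z)$ the angular spinors form a four-dimensional space. On this space we introduce
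\begin{equation}
\kappa=j+\tfrac12,\qquad \sigma=\frac{\boldsymbol\Sigma\cdot{\bf L}+1}{\kappa},\qquad \alpha_r=\boldsymbol\alpha\cdot\hat{\bf r},\qquad \alpha_\perp=i\alpha_r\sigma .
\end{equation}
Here $\kappa=1,2,\dots$, and $j_z$ takes $2\kappa$ values. As usual, $\sigma^2=1$ and ${\bf L}^2=\kappa^2-\kappa\sigma$. The matrix $\sigma$ anticommutes with $\alpha_r$ and commutes with $\beta$ and $\gamma$. Hence $\alpha_r,\alpha_\perp,\beta,\gamma$ anticommute with each other. For the radial function $\Psi=r\psi$, with $p=-i\partial_r$, one has
\begin{equation}
H=\tfrac12\{\alpha_r-u,\,p\}+\alpha_\perp\frac\kappa r+\beta m+\gamma\Pi,\qquad {\bf p}^2=p^2+\frac{{\bf L}^2}{r^2}. \label{Hrad}
\end{equation}
We write $\Psi=\Psi_++\Psi_-$, where $\alpha_r\Psi_\pm=\pm\Psi_\pm$. Each part has two components. The part $\Psi_+$ propagates against the flow, and the matrices $\alpha_\perp,\beta,\gamma,\sigma$ interchange the two parts.

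\subsection{Sextic oscillator}

Near the horizon a classical particle moving against the flow has the energy
\begin{equation}
E\approx\frac12\Big[(x^2-\delta)p+\frac{\nu^2}{p}+\epsilon^2p^3\Big],\qquad \nu=\nu_\kappa=\sqrt{\kappa^2+\mu^2}. \label{classical}
\end{equation}
Ref.~\cite{V03} uses a different time slicing, which contains an additional function $b(r)$. This function cancels in the expansion near the horizon, which is again Eq.~(\ref{classical}). With $x=\eta X$ and $p=P/\eta$, all the terms are of order $\eta$. This suggests the operator
\begin{equation}
h=\frac12\Big[XPX+\frac{\nu^2}{P}+P^3-gP\Big],\qquad [X,P]=i . \label{h}
\end{equation}
Apart from the term $\nu^2/P$, it is an operator of the linearized Korteweg-de Vries type, familiar from nearly critical flows \cite{CW}. We first study $h$ itself, and derive its relation to $H$ in Section 3.

In the momentum representation $X=i\partial_P$, and $h$ is a second-order differential operator. It changes sign under $P\to-P$. On the half-line $P>0$ we put $P=z^2/\sqrt2$ and multiply the wave function by $z^{1/2}$. The result is the radial sextic oscillator,
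\begin{equation}
h=2^{-5/2}\Big[-\frac{d^2}{dz^2}+\frac{4\nu^2-\frac14}{z^2}+z^6-2gz^2\Big]. \label{sextic}
\end{equation}
Since $\nu\ge1$, the coefficient of $1/z^2$ exceeds $3/4$. Both ends of the half-line are therefore in the limit-point case, and the operator is essentially self-adjoint on smooth functions of compact support \cite{RS}. No boundary condition is needed at $P=0$. The spectrum is discrete and simple:
\begin{equation}
\lambda_0(\nu,g)<\lambda_1(\nu,g)<\dots
\end{equation}
Each level is continuous, strictly increasing in $\nu$ and strictly decreasing in $g$. The half-line $P<0$ gives the levels $-\lambda_n$.

\subsection{Zero modes and bounds for the levels}

On $P>0$ the quadratic form of $h$ is
\begin{equation}
2\langle\phi,h\phi\rangle=\int_0^\infty\Big[|\partial_P\phi|^2+\Big(\frac{\nu^2}{P^2}+P^2-g\Big)|\phi|^2\Big]P\,dP . \label{form}
\end{equation}
This is also the form of the planar harmonic oscillator with angular momentum $\nu$, shifted by $g$. Only the norm is different. The number of negative levels is the maximal dimension of a space of test functions on which the form is negative, and this does not involve the norm. For every $\nu\ge0$ this dimension is therefore
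\begin{equation}
n_-(\nu,g)=\#\{n\ge0:\ 2(2n+\nu+1)<g\}. \label{nminus}
\end{equation}
By continuity and strict monotonicity in $g$,
\begin{equation}
\lambda_n(\nu,g)=0\quad\Longleftrightarrow\quad g=2(2n+\nu+1). \label{zero}
\end{equation}
The zero mode is $P^\nu e^{-P^2/2}L_n^{(\nu)}(P^2)$. It belongs to the known quasi-exact solutions of the sextic oscillator \cite{Tur}.

For a lower bound we use $P^3\ge3t^2P-2t^3$, valid for $P,t>0$. The operator $\frac12(-\partial_PP\partial_P+\nu^2/P+k^2P)$ has the complete set of eigenfunctions $P^\nu e^{-kP}L_n^{(2\nu)}(2kP)$, with eigenvalues $k(n+\nu+\frac12)$. The min-max principle gives
\begin{equation}
\lambda_n\ge(n+\nu+\tfrac12)\sqrt{3t^2-g}-t^3\qquad(3t^2>g). \label{lower}
\end{equation}
With $3t^2=n+\nu+|g|$, and $(A+B)^{3/2}\le\sqrt2(A^{3/2}+B^{3/2})$, this yields
\begin{equation}
\lambda_n\ge\tfrac23(n+\nu)^{3/2}-\tfrac13|g|^{3/2}. \label{lower2}
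\end{equation}

We shall also need the number of levels near zero. For $\lambda>0$ one has $2\lambda\le\nu/P+\lambda^2P/\nu$. Thus $h-\lambda$ is bounded below by the operator $h$ with the parameters $(\sqrt{\nu^2-\nu},\,g+\lambda^2/\nu)$. Likewise $h+\lambda$ is bounded above by the operator with the parameters $(\sqrt{\nu^2+\nu},\,g-\lambda^2/\nu)$. Subtracting the two values of $n_-$, and using $\sqrt{\nu^2+\nu}-\sqrt{\nu^2-\nu}\le\sqrt2$, we find for all $g$ and all $\nu\ge1$
\begin{equation}
\#\{n:\ |\lambda_n|<\lambda\}\le2+\frac{\lambda^2}{2\nu}. \label{window}
\end{equation}

\section{Low-energy spectrum of the black hole}

Eq.~(\ref{classical}) alone does not determine the spectrum of $H$. It is singular at $p=0$, and it says nothing about states in the core or in the long throat $\eta\ll|x|\ll1$. At $\tau\sim1$ even one additional state would change the entropy by a finite amount. We therefore work with the full operator (\ref{Hrad}).

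In this Section $\epsilon$ is sufficiently small. The letters $C$ and $c$ denote positive constants which may depend on $u,m,F,g$, but not on $\epsilon$, $\kappa$ or the energy. The norm is that of $L^2(dr)$, and a subscript restricts the region of integration.

\subsection{States generated by the oscillator}

Fix a partial wave. We call $\phi(X)$ a test spinor if $\alpha_r\phi=\phi$ and its Fourier transform is smooth, with compact support away from $P=0$. Define
\begin{equation}
B=\kappa\alpha_\perp+\mu\beta+\gamma P^2,\qquad \chi=\frac1{2P}\,(B-\eta\kappa\alpha_\perp X)\,\phi .
\end{equation}
Then $B^2=\nu^2+P^4$ and $\alpha_r\chi=-\chi$, and both $\phi$ and $\chi$ are Schwartz functions. We put
\begin{equation}
({\cal U}\phi)(r)=\eta^{-1/2}\phi\Big(\frac{r-1}{\eta}\Big),\qquad {\cal T}\phi=\zeta(r)\,{\cal U}(\phi+\eta\chi).
\end{equation}
Here $\zeta$ is a fixed smooth cutoff, equal to $1$ near $r=1$ and supported in a small interval where $m=\mu$. According to Eq.~(\ref{f}), in the variable $X$ the terms of the Hamiltonian are
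\begin{align}
\tfrac12\{1-u,p\}&=\tfrac\eta2(XPX-gP)+O(\eta^2),\nonumber\\
\tfrac12\{-1-u,p\}&=-2P/\eta+O(\eta),\\
\alpha_\perp\kappa/r+\beta m+\gamma\Pi&=B-\eta\kappa\alpha_\perp X+O(\eta^2).\nonumber
\end{align}
The remainders are differential operators whose coefficients, on the support of $\zeta$, are bounded by the indicated power of $\eta$ times a polynomial in $X$. The errors due to $\zeta$ vanish faster than any power of $\eta$.

Up to $O(\eta^2)$, the $(-)$ part of $H(\phi+\eta\chi)$ is $(B-\eta\kappa\alpha_\perp X)\phi-2P\chi=0$. To the same accuracy its $(+)$ part is $\frac\eta2(XPX-gP)\phi+\eta B^2\phi/2P=\eta h\phi$. Thus, in norm,
\begin{equation}
{\cal T}\phi={\cal U}\phi+O(\eta),\qquad \eta^{-1}H{\cal T}\phi={\cal U}h\phi+O(\eta). \label{trial}
\end{equation}
Here the errors depend on $\phi$ and $\kappa$.

\subsection{Localization of the low-energy states}

Now let $\Psi$ be any state in one partial wave such that
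\begin{equation}
\|\Psi\|=1,\qquad\|H\Psi\|\le E=\eta\Lambda,\qquad\Lambda\ge1,\qquad E\le E_0\le1 . \label{low}
\end{equation}
We consider the quadratic form which corresponds to the squared dispersion relation,
\begin{equation}
q=\|H_0\Psi\|^2-\|V\Psi\|^2 .
\end{equation}
Since $\|H_0\Psi\|\le\|V\Psi\|+E$ and $V\Psi=i(u\Psi'+u'\Psi/2)$, we have
\begin{equation}
q\le CE\,(\|\Psi'\|+1). \label{qup}
\end{equation}
On the other hand, squaring $H_0$ and integrating by parts gives
\begin{align}
q&=\int f|\Psi'|^2dr+\|{\bf L}\Psi/r\|^2+\|\Pi\Psi\|^2+\langle\Psi,W\Psi\rangle+\langle\Psi,\beta\gamma[m,\Pi]\Psi\rangle, \label{qid}\\
W&=m^2-i\alpha_r\beta m'+\tfrac12uu''+\tfrac14u'^2 .\nonumber
\end{align}

The last term in Eq.~(\ref{qid}) is small. Indeed, $\Pi$ is a combination of the monomials $\epsilon^{2k-1}|{\bf p}|^{2k}$, each of which is at most $C\Pi$ by assumption (iii). The commutator of $m$ with $|{\bf p}|^{2k}$ has order $2k-1$ and bounded coefficients. Considering $|{\bf p}|\le1/\eta$ and $|{\bf p}|\ge1/\eta$ separately, one finds $\epsilon^{2k-1}(1+|{\bf p}|)^{2k-1}\le C\eta(1+\Pi)$. Hence $\|[m,\Pi]\Psi\|\le C\eta(1+\|\Pi\Psi\|)$.

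The functions $f$ and $W$ differ by $O(\epsilon)$ from their values $f_0$ and $W_0$ at $\delta=0$. Therefore
\begin{align}
q&\ge a+\langle\Psi,W_0\Psi\rangle-C\epsilon\|\Psi'\|^2-C\eta, \label{qlow}\\
a&\equiv\int f_0|\Psi'|^2dr+\|{\bf L}\Psi/r\|^2+\tfrac12\|\Pi\Psi\|^2 .\nonumber
\end{align}

Let us first bound the derivatives of $\Psi$. We have $\epsilon\|{\bf p}^2\Psi\|\le C\sqrt a$ and $\|\Psi'\|^2\le\|{\bf p}^2\Psi\|$. Also, $\Psi''=r(\partial_r^2\psi+2\partial_r\psi/r)$, so the three-dimensional Hardy inequality applied to $\nabla\psi$ gives $\|\Psi''\|\le5\|{\bf p}^2\Psi\|$. Thus
\begin{equation}
\epsilon\|\Psi''\|\le C\sqrt a,\qquad\epsilon\|\Psi'\|^2\le C\sqrt a . \label{d1}
\end{equation}
A second bound on $\Psi'$ comes from the uncertainty relation. Take a smooth function $\omega(r)$, supported in $|x|<1/2$ and equal to $x$ near $x=0$. Then $\omega^2\le Cf_0$ and $|1-\omega'|\le Cf_0$. Integration by parts gives $\int\omega'|\Psi'|^2dr\le2\|\omega\Psi'\|\,\|\Psi''\|\le Ca/\epsilon$, and hence
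\begin{equation}
\eta\|\Psi'\|\le C\sqrt a . \label{d2}
\end{equation}
Inserting (\ref{d2}) in (\ref{qup}) and (\ref{d1}) in (\ref{qlow}), we obtain $a\le C\Lambda\sqrt a+C$. This means that $\sqrt a\le C\Lambda$.

Let $I$ be a fixed small interval around $r=1$. The $(-)$ part of Eq.~(\ref{Hrad}) expresses $(1+u)\Psi_-'$ through $H\Psi$, $\Pi\Psi$, $\kappa\Psi/r$ and bounded multiples of $\Psi$. Since $\kappa^2\le2{\bf L}^2+1$, each of these has norm at most $C\Lambda$ on $I$. Altogether,
\begin{equation}
\epsilon\|\Psi''\|+\eta\|\Psi'\|+\|\sqrt{f_0}\,\Psi'\|+\|{\bf L}\Psi/r\|+\|\Psi_-'\|_I\le C\Lambda . \label{A}
\end{equation}

Next we find where the state can reside. Since $\sigma$ interchanges $\Psi_+$ and $\Psi_-$, and $\kappa\ge1$,
\begin{equation}
\Psi^\dagger{\bf L}^2\Psi\ge\kappa^2|\Psi|^2-2\kappa|\Psi||\Psi_-|\ge\tfrac34|\Psi|^2-4|\Psi_-|^2 .
\end{equation}
At the extremal horizon $u=1$, $u'=0$ and $u''=-1$, so $W_0(1)=\mu^2-\frac12$. We can thus choose $I$, independently of $\kappa$, so that on it
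\begin{equation}
\Psi^\dagger({\bf L}^2/r^2+W_0)\Psi\ge\tfrac18|\Psi|^2-C|\Psi_-|^2 .
\end{equation}
Beyond some radius $R>2$ one has $W_0\ge m_\infty^2/2$. In the remaining region, $\Omega=(0,R)\setminus I$, the matrix $W_0$ is bounded. Eqs.~(\ref{qup}) and (\ref{qlow}) now give
\begin{equation}
\int f_0|\Psi'|^2dr+c\le CE(\|\Psi'\|+1)+C\epsilon\|\Psi'\|^2+C\eta+C\|\Psi\|_\Omega^2+C\|\Psi_-\|_I^2 .
\end{equation}
We use $\eta\le E\le E_0$ and $CE\|\Psi'\|\le c/4+C'E^2\|\Psi'\|^2$. For sufficiently small $E_0$ the result is
\begin{equation}
\frac c2\le\int(C_0E^2-f_0)|\Psi'|^2dr+C\|\Psi\|_\Omega^2+C\|\Psi_-\|_I^2 .
\end{equation}
But $f_0\ge c\min(x^2,1)$. Decreasing $E_0$ if necessary, we see that the integrand can be positive only in a layer $I_E=\{|x|<C_1E\}\subset I$. This fixes $E_0$ and gives
\begin{equation}
1\le C\big(E^2\|\Psi'\|_{I_E}^2+\|\Psi\|_\Omega^2+\|\Psi_-\|_I^2\big). \label{B}
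\end{equation}
This inequality prevents the state from being lost in the throat.

\subsection{Number of the low-energy states}

In each partial wave, every normalized vector in the spectral subspace of $H$ for the interval $[-E,E]$ satisfies Eq.~(\ref{low}). We can thus estimate the dimension of this subspace from (\ref{A}) and (\ref{B}).

For $\kappa\ge2$, Eq.~(\ref{A}) gives $\|\Psi\|_{(0,R)}\le C\Lambda/\kappa$. By interpolation on the fixed interval $I$,
\begin{equation}
E^2\|\Psi'\|_I^2\le CE^2\|\Psi\|_I(\|\Psi''\|+1)\le C\Lambda^4/\kappa .
\end{equation}
This is compatible with (\ref{B}) only if
\begin{equation}
\kappa\le C\Lambda^4 . \label{kmax}
\end{equation}

Now fix the partial wave. Divide $I_E$ into cells of length at most $c_1\eta/\Lambda^2$, and divide $\Omega$ and $I$ into cells of length at most $c_1/\Lambda$. Suppose that $\Psi'$ has zero mean on each cell of $I_E$, that $\Psi$ has zero mean on each cell of $\Omega$, and that $\Psi_-$ has zero mean on each cell of $I$. On $\Omega$ the function $f_0$ is bounded away from zero. By the Poincar\'e inequality and (\ref{A}), the right-hand side of (\ref{B}) is then at most $Cc_1^2$. For a small fixed $c_1$ this is a contradiction.

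We have imposed at most $C\Lambda^3$ linear conditions, and no nonzero vector of the subspace satisfies them. Its dimension is therefore at most $C\Lambda^3$. Summing over the partial waves allowed by (\ref{kmax}), we conclude that the spectrum in $[-E_0,E_0]$ is discrete, and
\begin{equation}
\#\{i:\ |E_i|\le\eta\Lambda\}\le C\Lambda^{11}\qquad(1\le\Lambda\le E_0/\eta). \label{count}
\end{equation}
The exponent is not optimal. We need only a polynomial bound which is independent of $\epsilon$.

\subsection{Absence of states away from the horizon}

Consider a sequence $\epsilon\to0$ and states $\Psi^\epsilon$ satisfying (\ref{low}), with the partial wave and $\Lambda$ fixed. Their profiles at the horizon are
\begin{equation}
\phi^\epsilon(X)=\eta^{1/2}\Psi^\epsilon_+(1+\eta X),
\end{equation}
extended by zero to $X<-1/\eta$. Let us show that \emph{these profiles cannot converge weakly to zero}.

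Suppose that they do. By (\ref{A}) their first two derivatives are bounded in $L^2$ on $|X|<C_1\Lambda$. By the Rellich compactness theorem, $\partial_X\phi^\epsilon\to0$ in norm on this interval. Since also $\eta\|\partial_r\Psi^\epsilon_-\|_I\to0$, the first term in (\ref{B}) tends to zero.

A subsequence of $\Psi^\epsilon$ has a weak limit $\Psi\in L^2$. By (\ref{A}) and the same theorem, $\Psi^\epsilon$ converges in norm on $\Omega$, and $\Psi_-^\epsilon$ converges in norm on $I$. Then (\ref{B}) implies that $\Psi\ne0$. The bounds on the derivatives also show that $\Psi(r)\to0$ at $r\to0$, and that $\Psi_-$ is bounded on $I$.

On any fixed smooth function of compact support, $\Pi$ tends to zero. Hence $\Psi$ is a zero-energy solution of the relativistic equation, which is Eq.~(\ref{Hrad}) with $\Pi=0$ and $\delta=0$. For $r\ne1$ we introduce $Y=\sqrt{1-u}\,\Psi_++\sqrt{1+u}\,\Psi_-$, and the equation becomes
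\begin{equation}
\sqrt{f_0}\,Y'=\Big(\frac\kappa r\sigma-i\alpha_r\beta m\Big)Y .
\end{equation}
The Hermitian matrices $\sigma$ and $i\alpha_r\beta$ anticommute. Thus $J=Y^\dagger\sigma Y$ obeys
\begin{equation}
J'=\frac{2\kappa}{r\sqrt{f_0}}\,|Y|^2,\qquad|J|\le|Y|^2 .
\end{equation}
The function $J$ is nondecreasing on $(0,1)$ and on $(1,\infty)$. It vanishes at $r=0$. It also vanishes at infinity, because it is integrable there.

If $Y$ is not identically zero on one of the two intervals, then $|J|\ge c$ near the horizon on that side. It follows that $J'\ge c/|x|$, so $|J|$ and $|Y|$ tend to infinity at the horizon. But on $I$ one has $|Y|^2\le Cx^2|\Psi_+|^2+C$. Then $x^2|\Psi_+|^2\to\infty$, which is impossible for $\Psi\in L^2$. Hence $\Psi=0$, and this contradiction proves the statement.

\subsection{Limit of the spectrum and of the entropy}

Fix a partial wave and a real number $\lambda$. Let $d\ge0$ be its multiplicity as an eigenvalue of $h$, acting on two-component functions on the whole $P$ axis. According to Section 2.2, this operator is essentially self-adjoint on the test spinors.

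For any $\rho>0$ there is therefore a $d$-dimensional space of test spinors on which $\|(h-\lambda)\phi\|\le\rho\|\phi\|$. By (\ref{trial}) and the spectral theorem, for small $\epsilon$ the operator $H/\eta$ has at least $d$ eigenvalues within $2\rho$ of $\lambda$.

Conversely, suppose that along a sequence $\epsilon\to0$ there are $d'$ orthonormal eigenfunctions $\Psi_i^\epsilon$ with $E_i/\eta\to\lambda$. Along a subsequence their profiles have weak limits $\phi_i$. For every test spinor $\phi$, Eq.~(\ref{trial}) gives
\begin{equation}
0=\eta^{-1}\langle\Psi_i^\epsilon,(H-E_i){\cal T}\phi\rangle\ \longrightarrow\ \langle\phi_i,(h-\lambda)\phi\rangle .
\end{equation}
By essential self-adjointness, $h\phi_i=\lambda\phi_i$. The result of Section 3.4 applies to every normalized linear combination of the $\Psi_i^\epsilon$. The $\phi_i$ are therefore linearly independent, and $d'\le d$.

Thus the eigenvalues converge in each partial wave, together with their multiplicities. By (\ref{kmax}) and (\ref{lower2}), only finitely many partial waves contribute to a bounded interval of $E/\eta$. On every bounded interval whose ends are not limiting levels, \emph{the complete spectrum of $H/T_q$ is}
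\begin{equation}
E/T_q=\pm\lambda_n(\nu_\kappa,g)+o(1),\qquad n\ge0,\quad\kappa\ge1, \label{spectrum}
\end{equation}
\emph{with $4\kappa$ states for each $n$, $\kappa$ and sign.} The factor $4\kappa$ counts the values of $j_z$ and the two components of $\Psi_+$.

By (\ref{count}), the levels with $\eta\Lambda<|E|\le E_0$ contribute to (\ref{Sdef}) at most $C\sum_{k\ge\Lambda-1}(k+1)^{11}s(k/\tau)$. This tends to zero at large $\Lambda$, uniformly in $\epsilon$. We may therefore take the limit term by term. \emph{Under the assumptions {\rm (i)--(iii)}, for every $\tau>0$ and every real $g$,}
\begin{equation}
\boxed{\ \lim_{p_0r_h\to\infty}S={\cal S}(\tau,g)=8\sum_{\kappa=1}^\infty\kappa\sum_{n=0}^\infty s\bigg(\frac{\lambda_n(\sqrt{\kappa^2+\mu^2},\,g)}{\tau}\bigg).\ } \label{main}
\end{equation}
This is the entropy for one Dirac fermion, that is, for $N_F=2$ chiral species. The core, the wall and the polynomial $F$ have all dropped out. Ref.~\cite{V03} argued on quasiclassical grounds that only the first correction to the relativistic spectrum matters, and we see that this remains true in the quantum limit.

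By (\ref{lower2}) the series converges locally uniformly. Thus ${\cal S}$ is continuous in $g$ at every $\tau>0$, and it has no jump at the extremal point $g=0$.

\section{Entropy of extremal and nearly extremal holes}

To obtain the asymptotics of Eq.~(\ref{main}) we use the rigorous form of the Bohr-Sommerfeld rule \cite{Yaf}. Consider $-\hbar_*^2\partial_z^2+U(z)$ with a smooth confining single-well potential, and a compact interval of energies in which both turning points are simple. Let ${\cal A}(e)$ be the phase-space area enclosed by the orbit of energy $e$. Then the eigenvalues correspond one-to-one, with error $O(\hbar_*^2)$, to the solutions of
\begin{equation}
{\cal A}(e)=2\pi\hbar_*(n+\tfrac12). \label{BS}
\end{equation}
The estimate is uniform for compact smooth families of such potentials. We also use the Weyl law, according to which $\hbar_*$ times the number of levels below $e$ tends to ${\cal A}(e)/2\pi$.

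These statements apply to the operator (\ref{sextic}) after rescaling. Its potential is a convex function of $z^2$ and has a single well. The singular point $z=0$ lies in the forbidden region, where the eigenfunctions are exponentially small.

\subsection{Quasiclassical crossover}

Let $\tau\to\infty$ with $y=g\tau^{-2/3}$ fixed. We put $P=\tau^{1/3}k$, $\hbar_*=\tau^{-2/3}$ and $\ell=\hbar_*\nu$. Then
\begin{equation}
\frac h\tau=\frac12\Big[-\hbar_*^2\,\partial_kk\partial_k+\frac{\ell^2}k+k^3-yk\Big], \label{scaled}
\end{equation}
and the classical energy is $e=\frac12(k\xi^2+\ell^2/k+k^3-yk)$, where $\xi$ is conjugate to $k$. The Weyl law holds locally uniformly in $\ell>0$, because the levels are monotonic in $\ell$. The bound (\ref{lower2}) reads $\lambda_n/\tau\ge\frac23(\hbar_*n+\ell)^{3/2}-\frac13|y|^{3/2}$, and it provides an integrable majorant for the sums. Hence
\begin{equation}
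\frac{\cal S}{\tau^2}\to\frac4\pi\int\ell\,d\ell\,d\xi\,dk\;s(e).
\end{equation}
Using $\ell\,d\ell=k\,de$ and integrating over $\xi$, we obtain
\begin{equation}
\frac{\cal S}{\tau^2}\to{\cal G}(y)=\frac8\pi\int_{-\infty}^\infty de\,s(e)\int_0^\infty dk\,\big(2ek+yk^2-k^4\big)_+^{1/2}, \label{G}
\end{equation}
where $(\cdot)_+$ denotes the positive part.

At $y=0$ the inner integral equals $\pi e_+/3$. At $y\to+\infty$ it is asymptotic to $y^{3/2}/3$. Since $\int_0^\infty e\,s(e)\,de=9\zeta(3)/4$ and $\int_{-\infty}^\infty s(e)\,de=\pi^2/3$, one has ${\cal G}(0)=6\zeta(3)$ and ${\cal G}(y)\simeq(8\pi/9)y^{3/2}$. With $r_h$ restored, these two limits are
\begin{equation}
{\cal S}=3\zeta(3)N_F\,p_0r_h^3T^2,\qquad{\cal S}=\frac{4\pi}9N_F\,p_0^2r_h^3\,\delta^{3/2}\,T . \label{old}
\end{equation}
They are the two laws of Ref.~\cite{V03}, and Eq.~(\ref{G}) is the crossover between them. The second coefficient is printed there as $4\pi$, but the density of states given in the same paper leads to $4\pi/9$.

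\subsection{Gap of the extremal black hole}

According to (\ref{nminus}) and (\ref{zero}), all the levels $\lambda_n(\nu_\kappa,g)$ are positive exactly when
\begin{equation}
g<g_c=2+2\sqrt{1+\mu^2}.
\end{equation}
In this region the spectrum has the gap $\Delta=T_q\lambda_0(\nu_1,g)$. Eight states have $|E|=\Delta$, and at $\tau\to0$ Eq.~(\ref{main}) gives
\begin{equation}
{\cal S}\simeq8\Big(1+\frac\Delta T\Big)e^{-\Delta/T}. \label{exp}
\end{equation}
This replaces the $T^2$ law in the quantum limit.

For the extremal hole, $g=0$, we bound the gap from below by (\ref{lower}) with $t^2=(\nu_1+\frac12)/\sqrt3$. The trial function $P^{\nu_1}\exp(-\sqrt3P^2/2)$ in (\ref{form}) bounds it from above. The result is
\begin{equation}
\frac2{3^{3/4}}\big(\nu_1+\tfrac12\big)^{3/2}\le\frac\Delta{T_q}\le\frac2{3^{3/4}}\,\frac{\Gamma(\nu_1+2)}{\Gamma(\nu_1+\frac12)} .
\end{equation}
For massless fermions this means $1.61\,T_q<\Delta<1.99\,T_q$. At large $\mu=mr_h$ the two bounds agree asymptotically, and $\Delta\simeq2\cdot3^{-3/4}m^{3/2}p_0^{-1/2}$.

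In the quasiclassical picture, massless fermions acquire a Fermi surface as soon as the horizons separate. In the quantum problem the gap persists up to $g_c=4$, that is, until
\begin{equation}
r_+-r_-=4\sqrt{r_h/p_0}\,.
\end{equation}
This distance is much larger than the Planck length.

For $\mu=0$, Eq.~(\ref{zero}) shows that zero modes exist only at $g=2N$ with integer $N\ge2$. They occur simultaneously in the partial waves $\kappa=N-1,N-3,\dots$, and these values of $\kappa$ add up to $\lfloor N^2/4\rfloor$. Therefore
\begin{equation}
\lim_{\tau\to0}{\cal S}(\tau,g)=\begin{cases}8\lfloor N^2/4\rfloor\ln2,&g=2N,\quad N=2,3,\dots,\\0,&\text{otherwise.}\end{cases} \label{residual}
\end{equation}
Near extremality $g\simeq2Gp_0(M-Q)$. If $G=1/p_0^2$, the zero modes thus appear when the mass exceeds its extremal value by $N$ Planck masses. The degeneracy comes from the commensurability of $n$ and $\kappa$ in (\ref{zero}). The levels of the Schwarzschild hole found in Ref.~\cite{HV} do not have this property.

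\subsection{Quantum oscillations at the Hawking temperature}

The Hawking temperature of the nearly extremal hole is $T_H=\sqrt\delta/2\pi=T_q\sqrt g/2\pi$. Let $g\to\infty$ with $\theta=T/T_H$ and $\mu$ fixed. Then $T\gg T_q$ and $y\gg1$, so one might expect the linear law (\ref{old}). However, $T_H$ is comparable with the level spacing in one partial wave, as was noted for the Schwarzschild hole in Ref.~\cite{V01}. Because of the commensurability, the sum over the partial waves does not remove this discreteness.

We put $\ell=\nu/g$ and fix a small $\rho>0$. By (\ref{window}),
\begin{equation}
\sum_ns(\lambda_n/\tau)=\int_0^\infty|s'(w)|\,\#\{n:|\lambda_n|<w\tau\}\,dw\le C\Big(1+\frac g\nu\Big), \label{one}
\end{equation}
where $C$ now depends only on $\theta$. The partial waves with $\ell<\rho$ or $|\ell-\frac12|<\rho$ thus contribute at most $C\rho g^2$ to ${\cal S}$.

For $\ell\ge\frac12+\rho$ we use $\nu^2/P+P^3\ge\max(2\nu P,\,\nu^{3/2})$. It gives $2\lambda_0\ge(1-1/2\ell)\,\nu^{3/2}$. The integration in (\ref{one}) then starts at $w\ge c_\rho\nu$, and the total contribution of these waves tends to zero.

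There remains the region $\rho\le\ell\le\frac12-\rho$. With $P=\sqrt g\,k$, the operator $g^{-3/2}h$ has the form (\ref{scaled}), with $y=1$ and $\hbar_*=1/g$. The term $-\frac14$ in (\ref{sextic}) shifts $\ell^2$ only by $O(g^{-2})$. The area is ${\cal A}(e)=2\int(2e/k+1-k^2-\ell^2/k^2)_+^{1/2}dk$, and so
\begin{equation}
{\cal A}(0)=\pi\big(\tfrac12-\ell\big),\qquad{\cal A}'(0)\equiv t(\ell)=2\int_{k_-}^{k_+}\frac{dk}{\sqrt{k^2-k^4-\ell^2}}\,, \label{period}
\end{equation}
where $2k_\pm^2=1\pm\sqrt{1-4\ell^2}$. We also have $\nu=\kappa+O(1/g)$. For the levels with bounded $\lambda/\tau$, the rule (\ref{BS}) now gives
\begin{equation}
\frac\lambda\tau=\frac{\pi^2(2N-g)}{\theta\,t(\ell)}+O(1/g),\qquad N=2n+\kappa+1 .
\end{equation}
By (\ref{window}), the contribution of the levels with $|\lambda|/\tau>w$ to ${\cal S}/g^2$ vanishes uniformly as $w\to\infty$.

At given $N$ the number $\kappa$ runs over every second integer, so $8\sum\kappa$ becomes $4g^2\int\ell\,d\ell$. Taking first $g\to\infty$, and then $w\to\infty$ and $\rho\to0$, we obtain
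\begin{equation}
{\cal S}=g^2\big[\Phi(\theta,g)+o(1)\big],\qquad\Phi=4\int_0^{1/2}\ell\,d\ell\sum_{N=-\infty}^\infty s\bigg(\frac{\pi^2(2N-g)}{\theta\,t(\ell)}\bigg). \label{osc}
\end{equation}
The factor $g^2=(p_0r_h\delta)^2$ is proportional to the area of the horizon times $\delta^2$. The function $\Phi$ is periodic in $g$, with period $2$.

To separate the oscillations we apply the Poisson formula. From $s'(y)=-y/4\cosh^2(y/2)$ one finds
\begin{equation}
\int s(y)\,e^{izy/\pi}dy=\frac{\pi^2}3{\cal R}(z),\qquad{\cal R}(z)=\frac{3(z\cosh z-\sinh z)}{z\sinh^2z}>0 .
\end{equation}
Further, $\int_0^{1/2}\ell\,t(\ell)\,d\ell=2\int_0^1\sqrt{k^2-k^4}\,dk=2/3$. Hence
\begin{equation}
\Phi=\frac{4\theta}9\bigg[1+3\sum_{l=1}^\infty\cos(\pi lg)\int_0^{1/2}\ell\,t(\ell)\,{\cal R}\big(l\theta\,t(\ell)\big)\,d\ell\bigg]. \label{LK}
\end{equation}

The first term is exactly the linear law (\ref{old}). The other terms are oscillations of the de Haas-van Alphen type, with the period $1/Gp_0$ in $M-Q$. Their amplitudes are strictly positive and independent of $g$. At the Hawking temperature the linear law therefore holds only after averaging over the mass of the hole. The oscillations disappear exponentially at $T\gg T_H$. At $\theta\to0$ the function $\Phi$ turns into peaks of height $\frac12\ln2$ at $g=2N$, in agreement with the exact count (\ref{residual}).

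Let us specify what has been established. All the asymptotic formulas of this Section are properties of ${\cal S}$, so the limit $p_0r_h\to\infty$ is taken first. In particular, at finite $p_0r_h$ we have shown only that the zero modes have energies $o(T_q)$. As in Ref.~\cite{V03}, the metric is a fixed background and the fermions are free and in equilibrium. Eq.~(\ref{main}) is their entropy and contains no separate gravitational term. Within this model it describes the whole quantum region of the spherical extremal hole. The rotating hole, where the ergoregion extends outside the horizon, requires a different localization argument and remains an open problem.

\end{document}
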